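# Short proofs of the portfolio theorems for ordered norms

Claude

*Autonomous unpublished manuscript*

## Abstract

A portfolio is a small set of feasible solutions that contains an approximately optimal solution for every norm in a given class. Gupta, Moondra and Singh proved that ordered norms admit portfolios of logarithmic size for scheduling identical jobs, with a nearly matching lower bound. They also obtained portfolios of polylogarithmic size for covering polyhedra with a constant number $r$ of constraints.

We give short, self-contained proofs of both theorems. The upper bounds follow by writing a vector as a combination of the indicator vectors of its level sets. We need no sparsification, duality or counting of coordinate orders.

The proofs also give better bounds. For scheduling, the admissible approximation factors extend from $\alpha>4$ to $\alpha>2$, and the $\log\log d$ gap between the upper and lower bounds disappears. For covering, the exponent drops from $3r^2-2r$ to $2r-1$.

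## 1. Introduction

Throughout, $d\ge2$, $[k]=\{1,\dots,k\}$, and $H_d=\sum_{k=1}^d 1/k\le 1+\ln d$. For $x\in\mathbb R^d_{\ge0}$, let $x^\downarrow$ be $x$ sorted in nonincreasing order.

A *symmetric monotonic norm* is a norm on $\mathbb R^d$ that is invariant under permutations of the coordinates and nondecreasing in each coordinate on $\mathbb R^d_{\ge0}$. An *ordered norm* is the special case $f(x)=\sum_k w_k|x|^\downarrow_k$, where $w_1\ge\dots\ge w_d\ge0$ and $w\ne0$.

Let $\mathcal D\subseteq\mathbb R^d_{\ge0}$ be a set of feasible vectors. A subset $X\subseteq\mathcal D$ is an *$\alpha$-approximate portfolio* for a class of norms if
$$\min_{y\in X}f(y)\le\alpha\min_{x\in\mathcal D}f(x)\qquad\text{for every $f$ in the class.}$$
We consider two feasible sets.

* **Scheduling identical jobs.** There are $n\ge1$ identical jobs and $d$ machines, and a job takes time $p_i>0$ on machine $i$. A *schedule* is a load vector $(n_1p_1,\dots,n_dp_d)$, where the $n_i$ are nonnegative integers with sum $n$.
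* **Covering polyhedra.** The feasible set is $\{x\in\mathbb R^d_{\ge0}:Ax\ge b\}$, where $A$ and $b$ are nonnegative and have $r\ge1$ rows.

In statements about running time, all data and parameters are rational.

### Previous results

For an arbitrary feasible set, rounding the weights gives $(1+\epsilon)$-approximate portfolios for ordered norms of size $d^{O(1/\epsilon)}$ (Chakrabarty and Swamy [2]). The two main theorems of Gupta, Moondra and Singh [4] improve on this exponentially.

* **[4, Theorem 1].** For scheduling and $\alpha>4$, one can find in polynomial time a portfolio of size $O(\log d/\log(\alpha/4))$ that is $\alpha$-approximate for ordered norms and $O(\alpha\log d)$-approximate for symmetric monotonic norms. (The size bound is understood to be at least 1.) On some instances, every $\alpha$-approximate portfolio for ordered norms has size $\Omega(\log d/(\log\alpha+\log\log d))$.
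* **[4, Theorem 2].** For covering polyhedra and $\epsilon\in(0,1]$, there is a portfolio of size $O(\log(d/\epsilon)/\epsilon)^{3r^2-2r}$ that is $(1+\epsilon)$-approximate for ordered norms and $O(\log d)$-approximate for symmetric monotonic norms. It can be found in time polynomial in the input size and $(\log d/\epsilon)^{r^2}$.

I know of no other proofs of these theorems and no later improvements. The separate results of [4] on simultaneous approximation are not treated here.

### New results

**Theorem A (scheduling, upper bound).** For every scheduling instance and every $\alpha>2$, one can find in polynomial time a portfolio of size at most
$$1+\frac{\log d}{\log(\alpha-1)}$$
that is $\alpha$-approximate for ordered norms and $\alpha H_d$-approximate for symmetric monotonic norms.

**Theorem B (scheduling, lower bound).** Take $n=d$ jobs and $p_i=\lceil\sqrt i\,\rceil$. For every $\alpha\ge1$, every $\alpha$-approximate portfolio for ordered norms has size at least
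$$\frac{\log d}{4\log(15\alpha)}.$$

**Theorem C (polyhedra).** Let $P=\{x\in\mathbb R^d_{\ge0}:Ax\ge b\}$ be nonempty, where $A$ and $b$ have $r$ rows and entries of any sign. For every $\epsilon\in(0,1]$, there is a portfolio for $P$ of size at most
$$\left(1+\frac{4\ln d}{\epsilon}\right)^{2r-1}$$
that is $(1+\epsilon)$-approximate for ordered norms and $(1+\epsilon)H_d$-approximate for symmetric monotonic norms. It can be found in time polynomial in the input size and this size bound.

Theorems A and B imply [4, Theorem 1]. They also show that the worst-case portfolio size for ordered norms is $\Theta(1+\log d/\log\alpha)$ for all $\alpha\ge3$. Theorem C implies [4, Theorem 2], because $(3r^2-2r)-(2r-1)=(3r-1)(r-1)\ge0$.

The proofs use only three textbook facts [7]:

1. A convex function on a polytope attains its maximum at a vertex.
2. A feasible linear program $\min\{c^\top u: Mu=v,\ u\ge0\}$ with $c\ge 0$ and $r$ equations has an optimal solution with at most $r$ nonzero entries.
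3. Linear programs can be solved in polynomial time.

## 2. Layers

Write $\mathbf 1_S$ for the indicator vector of $S\subseteq[d]$, and put $\mathbf 1_k=\mathbf 1_{[k]}$ and $\mathbf 1_0=0$. Given $x\ge0$, let $S_k$ be the set of indices of its $k$ largest coordinates, with ties broken by index. Let $t_k=x^\downarrow_k-x^\downarrow_{k+1}\ge0$, where $x^\downarrow_{d+1}=0$. Then $x$ is the sum of its *layers*:
$$x=\sum_{k=1}^d t_k\mathbf 1_{S_k}.\tag{1}$$
For a symmetric monotonic norm $f$, let $\hat f(x)$ be the cost of paying for each layer separately:
$$\hat f(x)=\sum_{k=1}^d t_kf(\mathbf 1_k)=\sum_{k=1}^d x^\downarrow_k\bigl(f(\mathbf 1_k)-f(\mathbf 1_{k-1})\bigr).\tag{2}$$
For $k\in[d]$, also put $g_k(z)=\max\{\|z\|_\infty,\ \|z\|_1/k\}$.

**Lemma.** Let $f$ be a symmetric monotonic norm and let $x,z\ge0$.

**(a)** $f(z)\le f(\mathbf 1_k)\,g_k(z)$ for every $k\in[d]$.

**(b)** $f(x)\le\hat f(x)\le H_df(x)$. If $f$ is an ordered norm, then $\hat f(x)=f(x)$.

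*Proof.* (a) By scaling, it suffices to show that $f\le f(\mathbf 1_k)$ on the polytope $\{z\in[0,1]^d:\sum_iz_i\le k\}$. Since $k$ is an integer, the vertices of this polytope are the $0/1$ vectors with at most $k$ ones. The inequality holds at each of them.

(b) The triangle inequality in (1) gives $f(x)\le\hat f(x)$. For $k\ge2$, part (a) gives $f(\mathbf 1_k)\le\frac{k}{k-1}f(\mathbf 1_{k-1})$, that is,
$$f(\mathbf 1_k)-f(\mathbf 1_{k-1})\le f(\mathbf 1_k)/k.$$
This also holds for $k=1$. Since $x^\downarrow_k\mathbf 1_k\le x^\downarrow$, the $k$th term of the last sum in (2) is at most $f(x^\downarrow_k\mathbf 1_k)/k\le f(x)/k$. Summing gives $\hat f(x)\le H_df(x)$. For an ordered norm, the $k$th term is exactly $w_kx^\downarrow_k$. ∎

By (b), a portfolio $X$ is $\alpha$-approximate for ordered norms and $\alpha H_d$-approximate for symmetric monotonic norms as soon as it has the following property.

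> $(\ast_\alpha)$ For every symmetric monotonic norm $f$ and every feasible $x$, some $y\in X$ satisfies $f(y)\le\alpha\hat f(x)$.

Both constructions use a geometric grid $G_\beta\subseteq[d]$, where $\beta>1$. Start at $1$, follow each $\ell$ by $\lfloor\beta\ell\rfloor+1$, and keep the terms that are at most $d$. Then $|G_\beta|\le1+\log_\beta d$. Rounding any $k\in[d]$ down to the grid gives an $\ell\in G_\beta$ with $\ell\le k\le\beta\ell$.

## 3. Proof of Theorem A

Order the machines so that $p_1\le\dots\le p_d$. Put $s_k=\sum_{i\le k}1/p_i$ and $\beta=\alpha-1$.

**The portfolio.** For each $\ell\in G_\beta$, balance the load on the $\ell$ fastest machines. That is, give $n/(s_\ell p_i)$ jobs to each machine $i\le\ell$, and round each of these numbers up or down so that their sum remains $n$. The resulting schedule $y^\ell$ satisfies
$$y^\ell\le\frac n{s_\ell}\mathbf 1_\ell+(p_1,\dots,p_\ell,0,\dots,0).\tag{3}$$
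This gives at most $1+\log_\beta d$ schedules in polynomial time.

**The guarantee.** Fix $f$ and a schedule $x$, and suppose that $x$ uses $m$ machines. In (1) we have $t_k=0$ for $k>m$, so
$$n=\sum_i\frac{x_i}{p_i}=\sum_{k\le m}t_k\sum_{i\in S_k}\frac1{p_i}\le\sum_{k\le m}t_ks_k.$$
Choose $q\in[m]$ to minimize $f(\mathbf 1_q)/s_q$. Then
$$\frac n{s_q}f(\mathbf 1_q)\le\sum_{k\le m}t_ks_k\frac{f(\mathbf 1_q)}{s_q}\le\sum_{k\le m}t_kf(\mathbf 1_k)=\hat f(x).$$
Round $q$ down to $\ell\in G_\beta$. We bound the norms of the two terms in (3).

The numbers $1/p_i$ are nonincreasing, so $s_q\le(q/\ell)s_\ell\le\beta s_\ell$. Also $f(\mathbf 1_\ell)\le f(\mathbf 1_q)$. Hence the first term has norm at most $\beta\hat f(x)$.

Let $i_1<\dots<i_m$ be the machines used by $x$. Each has at least one job, so $x_{i_j}\ge p_{i_j}\ge p_j$. Since $\ell\le m$, the second term has norm at most $f(x)\le\hat f(x)$.

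Thus $f(y^\ell)\le(\beta+1)\hat f(x)$, which is $(\ast_\alpha)$. ∎

## 4. Proof of Theorem B

For real $m>0$, let
$$f_m(x)=2m\|x\|_\infty+\frac{\|x\|_1}{m}.$$
This is the ordered norm with weights $(2m+\frac1m,\frac1m,\dots,\frac1m)$. Since $\sum_{i\le m^2}i^{-1/2}\le2m$, every schedule $x$ satisfies
$$n=\sum_i\frac{x_i}{p_i}\le\sum_{i\le m^2}\frac{\|x\|_\infty}{\sqrt i}+\sum_{i>m^2}\frac{x_i}m\le f_m(x).\tag{4}$$

If $m\le\sqrt d$ is a positive integer, spread the jobs as evenly as possible over the first $m^2$ machines. Each gets at most $\lceil n/m^2\rceil\le2n/m^2$ jobs, and each job takes time at most $m$. This schedule has maximum load at most $2n/m$ and total load at most $nm$. So the optimum for $f_m$ is at most $5n$.

Suppose one schedule $x$ is $\alpha$-approximate for both $f_a$ and $f_b$, where $1\le a\le b\le\sqrt d$ are integers. Applying (4) with $m=\sqrt{ab}$ gives
$$n\le\sqrt{\frac ab}\left(2b\|x\|_\infty+\frac{\|x\|_1}a\right)\le\sqrt{\frac ab}\,\bigl(f_b(x)+f_a(x)\bigr)\le10\alpha n\sqrt{\frac ab}.$$
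Hence $b/a\le100\alpha^2$.

Now let $m$ range over the powers of two in $[1,\sqrt d\,]$. This gives at least $\frac12\log_2d$ norms $f_m$. One schedule is $\alpha$-approximate for at most $1+\log_2(100\alpha^2)\le2\log_2(15\alpha)$ of them. Dividing gives the theorem. ∎

## 5. Proof of Theorem C

With $r$ constraints, only $r$ layers are needed. We guess their approximate sizes and prices, and let a linear program find a solution for each guess.

Put $\beta=1+\epsilon/3$, so that $\beta^2\le1+\epsilon$ and $\ln\beta\ge\epsilon/4$. Let $C$ be the set of integer powers of $\beta$ in $[1,d]$. Both $C$ and $G_\beta$ have at most $N=1+4(\ln d)/\epsilon$ elements.

**The portfolio.** For each choice of sizes $\ell_1,\dots,\ell_r\in G_\beta$ and prices $c_1,\dots,c_r\in C$ with $c_1=1$, find an optimal solution of
$$\min\ \sum_{j=1}^rc_j\,g_{\ell_j}(z^j)\qquad\text{subject to}\qquad z^1,\dots,z^r\in\mathbb R^d_{\ge0},\quad\sum_jz^j\in P.\tag{5}$$
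Put $y=\sum_jz^j$ in the portfolio. This gives at most $N^{2r-1}$ points of $P$.

Problem (5) is a linear program: replace $g_{\ell_j}(z^j)$ by a variable $h_j$ with $z^j\le h_j\mathbf 1_d$ and $\sum_iz^j_i\le\ell_jh_j$. It is feasible and bounded below by $0$. Its encoding length is polynomial in the input size and $N$, which gives the claimed running time.

**The guarantee.** Fix $f$ and $x\in P$, with layers as in (1). The linear program
$$\min\ \sum_{k=1}^du_kf(\mathbf 1_k)\qquad\text{subject to}\qquad\sum_{k=1}^du_kA\mathbf 1_{S_k}=Ax,\quad u\ge0$$
has the feasible solution $u=t$, of value $\hat f(x)$. It has $r$ equations, so some optimal solution has at most $r$ nonzero entries. Padding with zero coefficients if necessary, we obtain indices $k_1\le\dots\le k_r$ and numbers $v_1,\dots,v_r\ge0$ with
$$\sum_jv_j\mathbf 1_{S_{k_j}}\in P\qquad\text{and}\qquad\sum_jv_jf(\mathbf 1_{k_j})\le\hat f(x).\tag{6}$$

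Round each $k_j$ down to $\ell_j\in G_\beta$, so that $g_{\ell_j}(\mathbf 1_{S_{k_j}})=k_j/\ell_j\le\beta$. Rescale $f$ so that $f(\mathbf 1_{\ell_1})=1$. Since $\ell_1\le\ell_j$, monotonicity and part (a) of the Lemma give $1\le f(\mathbf 1_{\ell_j})\le d$. Round $f(\mathbf 1_{\ell_j})$ down to $c_j\in C$. Then
$$c_1=1,\qquad f(\mathbf 1_{\ell_j})\le\beta c_j,\qquad c_j\le f(\mathbf 1_{k_j}).$$

Let $y=\sum_jz^j$ be the portfolio point for these sizes and prices. By (6), the vectors $v_j\mathbf 1_{S_{k_j}}$ are feasible for (5). Therefore
$$
\begin{aligned}
f(y)&\le\sum_jf(z^j)\le\beta\sum_jc_j\,g_{\ell_j}(z^j)&&\text{by part (a) of the Lemma,}\\
&\le\beta\sum_jc_j\,g_{\ell_j}\bigl(v_j\mathbf 1_{S_{k_j}}\bigr)&&\text{by optimality in (5),}\\
&\le\beta^2\sum_jv_jf(\mathbf 1_{k_j})&&\text{by the choice of $\ell_j$ and $c_j$,}\\
&\le(1+\epsilon)\hat f(x)&&\text{by (6).}
\end{aligned}
$$
This is $(\ast_{1+\epsilon})$. ∎

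## 6. Comparison and credit

| Statement | Proof in [4] | Proof here |
|---|---|---|
| Scheduling, upper bound | Reduction to power-of-two processing times, an exchange argument using majorization, a description of LP vertices, and an analysis of which vertices can be rounded | Choose the most efficient layer and charge the rounding error to $x$ |
| Scheduling, lower bound | A multiscale instance depending on $\alpha$, with multiscale weights | One instance for all $\alpha$, with combinations of the $L_1$ and $L_\infty$ norms |
| Polyhedra | Matrix sparsification, reduced orders, dual ordered norms, the equality case of an ordered Cauchy–Schwarz inequality, strong duality, and counting cells of a hyperplane arrangement | Keep $r$ layers and round their sizes and prices |
| Symmetric monotonic norms | An approximation theorem cited from [5] | Proved directly in the Lemma |

Several ingredients are known.

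* Balancing the load on geometrically spaced prefixes of the machines is the construction of [4], and processing times growing like $\sqrt i$ also appear there. The analyses in Sections 3 and 4 are new.
* Geometric rounding of indices and weights is standard [2, 3]. It is used for portfolios of conic combinations of objectives in [8].
* The layer decomposition underlies the atomic description of ordered norms by Zeng and Figueiredo [9]. In statistics, a related sparsity result bounds the number of distinct nonzero magnitudes of the SLOPE estimator by the rank of the design matrix, under a uniqueness condition; see Schneider and Tardivel [6].
* The Lemma is a finite-dimensional form of classical comparisons between rearrangement-invariant norms and Lorentz norms [1, Chapter 2]. The logarithmic approximation of symmetric norms by ordered norms appears in [5, Lemma 2.5].

None of these results is assumed in the proofs above.
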